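\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[The Gaussian limit of propagated eigenfunctions]{On the Gaussian limit of perturbations of propagated Schr\"odinger eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi_h$ be a quantum ergodic sequence of Schr\"odinger eigenfunctions on a compact $n$-manifold, and propagate it for a small fixed time with a smooth random metric. Canzani, Jakobson and Toth found the variance and odd moments of the resulting value at a point, and asked whether the even moments are Gaussian. We determine the limit law. It is a Gaussian random wave as soon as the Husimi measures of $\varphi_h$ have dimension larger than $n$ in a weak sense, and the exponent $n$ is critical. We verify this condition for every sequence of Hecke--Maass forms on compact arithmetic surfaces attached to maximal orders, so that the Gaussian limit holds there unconditionally. We also compute the fourth moment, and we show that quantum ergodicity alone implies neither a Gaussian law nor Gaussian moments.
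\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g_0)$ be a compact Riemannian manifold of dimension $n\ge2$ and let $V\in C^\infty(M;\R)$. To a family of metrics $g_u$ we attach the operators $P_u(h)=-h^2\Delta_{g_u}+V$, their symbols $p_u=|\xi|_{g_u}^2+V$, and the Hamiltonian flows $G_u^s$. Fix a regular value $E$ of $p_0$. Put $\Sigma=p_0^{-1}(E)$ and $|\Sigma|=\int\delta_0(p_0-E)\,dy\,d\eta$, and let $\omega_E$ be the Liouville probability measure on $\Sigma$. Throughout, $h\to0^+$ along a sequence, and $\varphi_h$ are $L^2$-normalized eigenfunctions of $P_0(h)$ whose eigenvalues tend to $E$. They are \emph{quantum ergodic} (QE) if $\langle\Op_h(b)\varphi_h,\varphi_h\rangle\to\int b\,d\omega_E$ for all $b\in C_c^\infty(T^*M)$.

Canzani, Jakobson and Toth \cite{CJT} considered
\[
\varphi_{h,t}^{(u)}=e^{-\frac ih tP_u(h)}\varphi_h
\]
for small fixed $t$ and random $u$. They proved that $\Re\varphi^{(u)}_{h,t}(x)$ has bounded variance and negligible odd moments, and they found the limit of the variance for QE sequences. They left open the computation of the higher even moments and their comparison with the random wave model. This paper addresses that question and determines the limiting distribution itself.

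We use families of the form
\[
g_u^{-1}=g_0^{-1}+\sum_{\alpha\ge1}u_\alpha b_\alpha,\qquad u\in B^\infty(\varepsilon)=[-\varepsilon,\varepsilon]^{\mathbb N},
\]
where the $b_\alpha$ are symmetric tensors, independent of $h$, with $\sum_\alpha\|b_\alpha\|_{C^m}<\infty$ for every $m$. The cube carries the product topology. Fix a real $\chi\in C_c^\infty((-1,1))$ with $\chi(0)\neq0$ and $\int\chi^2=1$. For $k\le\infty$, let $\nu_k$ be the law under which the $u_\alpha$ with $\alpha\le k$ are independent with density $\varepsilon^{-1}\chi^2(\cdot/\varepsilon)$, while $u_\alpha=0$ for $\alpha>k$. We write $\E$ for expectation under $\nu_k$. Finite $k$ is the setting of \cite{CJT}.

\begin{definition}[Admissibility condition]\label{def:adm}
The family is \emph{admissible} at $x$ if $x$ has a neighborhood $\mathcal W$ such that the $C^\infty$-closure of the span of the $b_\alpha$ contains $q\,g_0^{-1}$ for every real $q\in C_c^\infty(\mathcal W)$.
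\end{definition}

For example, if $(e_\alpha)$ is a real orthonormal Laplace eigenbasis ordered by eigenvalue, then $b_\alpha=2^{-\alpha}e_\alpha g_0^{-1}$ is admissible at every point.

Our hypothesis on the eigenfunctions concerns their distribution in phase space down to the scale $\kappa=h^{1/2}$. Let $\mu_h$ be the Husimi measure of $\varphi_h$, a probability measure on $T^*M$ defined in Section \ref{sec:packets}. Using the Sasaki distance, set
\[
U_{h,r}(\rho)=\int_{\dist(\rho,\rho')\le r}\frac{d\mu_h(\rho')}{(\kappa+\dist(\rho,\rho'))^{n}}.
\]

\begin{definition}\label{def:diffuse}
The sequence $\varphi_h$ is \emph{diffuse} if $\lim_{r\to0}\limsup_{h\to0}\mu_h\{U_{h,r}>\gamma\}=0$ for every $\gamma>0$. It is \emph{strongly diffuse} if $\lim_{r\to0}\limsup_{h\to0}\int U_{h,r}\,d\mu_h=0$.
\end{definition}

Both properties follow from a bound $\mu_h(B(\rho,r))\le Cr^s$ for $r\ge\kappa$ with any $s>n$. For comparison, $\Sigma$ has dimension $2n-1$.

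We now describe the limit. Let $\pi:T^*M\to M$ be the projection and $J_u=d\mathrm{vol}_{g_u}/d\mathrm{vol}_{g_0}$. Define a measure on $T_x^*M$, and its mass, by
\begin{equation}\label{eq:mu}
dm_u(\xi)=\frac{J_u(\pi G_u^{-t}(x,\xi))}{J_u(x)\,|\Sigma|}\,\delta_0\big(p_0(G_u^{-t}(x,\xi))-E\big)\,d\xi,\qquad \sigma^2(u)=m_u(T_x^*M).
\end{equation}
Given $u$, let $\mathfrak F_u$ be the centered circular complex Gaussian field on $T_xM$ with covariance $\int e^{i\xi(v-v')}dm_u(\xi)$. Since $m_0$ is uniform on a sphere, $\mathfrak F_0$ is Berry's random wave.

In all four theorems, $x$ is a point with $V(x)<E$ at which the family is admissible. We first fix $t>0$ small, then $k_0$ large and $\varepsilon>0$ small, and we let $k_0\le k\le\infty$. These choices do not depend on the eigenfunctions.

\begin{theorem}\label{thm:clt}
Let $\varphi_h$ be QE and diffuse. Let $v_1,\dots,v_L\in T_xM$, let $\Psi$ be bounded and continuous on $B^\infty(\varepsilon)\times\C^L$, and let $\gamma>0$. There is $k_1$ such that for $k_1\le k\le\infty$,
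\[
\limsup_{h\to0}\Big|\E\,\Psi\Big(u,\big(\varphi^{(u)}_{h,t}(\exp_x hv_l)\big)_l\Big)-\E\,\Psi\Big(u,\big(\mathfrak F_u(v_l)\big)_l\Big)\Big|\le\gamma .
\]
In particular, for $k=\infty$ the limit is exact, and $\sqrt2\,\Re\varphi^{(u)}_{h,t}(x)/\sigma(u)$ converges in law to a standard Gaussian independent of $u$.
\end{theorem}

For $k=\infty$ it follows that
\begin{equation}\label{eq:even}
\lim_{h\to0}\E\big(\Re\varphi^{(u)}_{h,t}(x)\big)^{2p}=(2p-1)!!\;\E\big(\sigma^2(u)/2\big)^p
\end{equation}
whenever some moment of order larger than $2p$ stays bounded. The right side is always a lower bound for the $\liminf$ of these moments.

The next result removes both hypotheses of Theorem \ref{thm:clt} for a class of chaotic systems. Let $\mathcal O$ be a maximal order in an indefinite division quaternion algebra over $\mathbb Q$, and let $\Gamma\subset \mathrm{PSL}_2(\R)$ be the image of its elements of norm one. Assume that $\Gamma$ is torsion free, as it is for discriminant $26$.

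\begin{theorem}\label{thm:hecke}
Let $M=\Gamma\backslash\mathbb H$, $V=0$ and $E=1$. Every sequence of normalized Hecke--Maass forms with Laplace eigenvalues $h^{-2}\to\infty$ is diffuse. The conclusion of Theorem \ref{thm:clt} holds for every such sequence.
\end{theorem}

The fourth moment can be computed with a fixed finite number of parameters.

\begin{theorem}\label{thm:fourth}
For any sequence of eigenfunctions,
\[
\E|\varphi^{(u)}_{h,t}(x)|^4\le C\Big(1+\int U_{h,1}\,d\mu_h\Big).
\]
If $\varphi_h$ is QE and strongly diffuse, then \eqref{eq:even} holds for $p=2$ and every $k\ge k_0$.
\end{theorem}

Finally, we show that the exponent $n$ is critical, and that the question of \cite{CJT} has a negative answer if only quantum ergodicity is assumed.

\begin{theorem}\label{thm:sharp}
Write $\psi_h(u)=\varphi^{(u)}_{h,t}(x)$.
\begin{enumerate}
\item Let $\varphi_h$ be QE. Suppose that $k=\infty$ and the conclusion of Theorem \ref{thm:clt} holds, or that $\E|\psi_h|^p$ is bounded for some $p>2$. Then $G_0^{-t}(\Sigma\cap T_x^*M)$ has a neighborhood $\mathcal N$ such that $\mu_h(\mathcal N\cap X_h)\to0$ whenever $X_h$ is a union of $o(\kappa^{-n})$ balls of radius $\kappa$.
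\item On the round sphere, with $V=0$ and $E=1$, there is a QE sequence for which $\E|\psi_h|\to0$, $\E|\psi_h|^2\to\E\sigma^2>0$, and $\E|\psi_h|^p\to\infty$ for all $p>2$.
\item If $k<\infty$ and $|\varphi_h(x)|\ge h^{-\gamma}$ for some $\gamma>0$, then $\E|\psi_h|^p\to\infty$ for all large $p$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis of (3) holds at special points for sequences of Hecke--Maass forms on certain compact arithmetic hyperbolic $3$-manifolds \cite{RS,Mi}. The microlocal lifts of such forms equidistribute, by the proof of \cite[Theorem 1]{SS}. So for finite $k$, high moments can diverge even when the flow is Anosov and the sequence is QE.
\end{remark}

\begin{remark}
Definition \ref{def:adm} replaces the admissibility condition of \cite{CJT}. That condition asks an $n\times n$ determinant, homogeneous of degree $n$ in $\xi$, to have no zero on a sphere, which is impossible for odd $n\ge3$. Section \ref{sec:variance} recovers the variance in all dimensions. Its limit is $\frac12\E\sigma^2$; the factor $\frac12$ is omitted in \cite{CJT}.
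\end{remark}

\begin{remark}
We do not prove that eigenfunctions of a general negatively curved manifold are diffuse. Theorem \ref{thm:sharp}(1) shows that any proof of the Gaussian limit there must give information of this kind at the scale $h^{1/2}$. We also leave open whether the limit law is exactly that of $\mathfrak F_u$ for a fixed finite $k$, and whether Hecke--Maass forms are strongly diffuse.
\end{remark}

\subsection{Motivation and earlier work}

\subsubsection*{Random wave conjecture}
Berry \cite{Be} predicted that chaotic eigenfunctions look locally like Gaussian fields. The model of \cite{CJT} grew out of the averaged pointwise bounds of Eswarathasan and Toth \cite{ET}. The closest result to Theorem \ref{thm:clt} that we know is due to Ingremeau and Vogel \cite{IV1}. They obtain Berry's field in negative curvature from \emph{Lagrangian} initial data, at times tending to infinity, with a noise that oscillates at a scale $h^\beta$. That noise was later used for sup-norm bounds \cite{IV2} and for spectral statistics \cite{Mo}. Here the initial data are eigenfunctions, and neither the time nor the law of the metric depends on $h$.

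\subsubsection*{Methods}
We extract independent phases from small translations of the parameter, in the spirit of Bourgain's derandomization \cite{Bo}. The fourth moment estimate combines the $L^4$ argument of Fefferman and C\'ordoba \cite{Fe,Co} with Kaufman's energy method for projections \cite{Ka}. Theorem \ref{thm:hecke} uses the amplification of Iwaniec and Sarnak \cite{IS}, including their use of $T_p^2-T_{p^2}=1$. Amplification has given bounds for the mass of a single tube \cite{BL,Ma,HH}. We need to control the union of more than $r^{-1}$ tubes of radius $r$, which those bounds do not reach. We therefore estimate the amplifier spectrally, using positivity, the convexity bound, and a large sieve.

\subsection{Outline of the paper}
Section \ref{sec:background} reduces the problem to an oscillatory integral operator and lists the properties of its phase. Sections \ref{sec:variance} and \ref{sec:fourth} treat the second and fourth moments and prove Theorem \ref{thm:fourth}. Theorems \ref{thm:clt} and \ref{thm:sharp} are proved in Section \ref{sec:law}, and Theorem \ref{thm:hecke} in Section \ref{sec:hecke}. Section \ref{sec:adm} derives the properties of the phase from admissibility.

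\section{Background and Notation}\label{sec:background}

We use the standard semiclassical calculus \cite{Zw}.

\subsection{Wave packets}\label{sec:packets}
Fix a real radial $\chi_0\in C_c^\infty(\R^n)$ with $\|\chi_0\|_2=1$. For $\rho=(y,\eta)\in T^*M$ put
\begin{equation}\label{eq:T}
\T f(\rho)=\kappa^{-n/2}\int_{T_yM}e^{-i\eta(v)/h}\chi_0(v/\kappa)f(\exp_yv)\,dv,\qquad d_h\rho=\frac{dy\,d\eta}{(2\pi h)^n}.
\end{equation}
By Plancherel's theorem in $\eta$ and the invariance of $dy\,dv$ under the geodesic flow, $\T$ is an isometry from $L^2(M)$ into $L^2(d_h\rho)$. The Husimi measure is $\mu_h=|\T\varphi_h|^2d_h\rho$. As for any anti-Wick quantization, $\|\T^*b\T-\Op_h(b)\|\to0$ for $b\in C_c^\infty(T^*M)$. Hence
\begin{equation}\label{eq:toeplitz}
\|\T\Op_h(b)-b\T\|\to0,
\end{equation}
and $\mu_h\to\omega_E$ weakly if $\varphi_h$ is QE.

\subsection{Cut off propagators}
Choose coordinates with $x=0$, $g_0(0)=I$ and $d\mathrm{vol}_{g_0}=dy$. Put
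\[
\varrho=\sqrt{E-V(x)},\qquad \Omega=\{t\varrho<|y|<3t\varrho\}.
\]
For $|y|\le4t\varrho$ and $x'$ near $x$, a unique short $p_u$-trajectory $(y(s),\eta(s))$ goes from $y$ to $x'$ in time $t$. Let $S(u,x',y)$ be its action, and write $S(u,y)=S(u,x,y)$. For $x'=x$ the initial momentum is $-\partial_yS$ and the final momentum is $\xi(u,y)=\partial_{x'}S$. With $y=tz$, Hamilton's equations give
\begin{equation}\label{eq:rescale}
t^{-1}y(ts)=(1-s)z+O(t+\varepsilon),\qquad \eta(ts)=-z/2+O(t+\varepsilon)
\end{equation}
in the $C^\infty$ topology in $(s,z)$, with errors $O(t)$ when $u=0$. Thus
\[
Y_u=\{y\in\Omega:\ p_0(y,-\partial_yS(u,y))=E\}
\]
is a regular level set close to the sphere $|y|=2t\varrho$.

The eigenfunctions are microlocalized on $\Sigma$, and the $p_u$-trajectories from $\Sigma$ that reach $x$ at time $t$ start over $Y_u$. The short time parametrix therefore gives, uniformly in $u$,
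\[
\varphi^{(u)}_{h,t}(x')=(2\pi h)^{-n/2}\int e^{\frac ihS(u,x',y)}A(u,x',y;h)\varphi_h(y)\,dy+O(h^\infty).
\]
Here $A$ is a classical symbol with $y$-support in a compact subset of $\Omega$. For $x'=x$ and $y\in Y_u$, its leading term satisfies Van Vleck's formula $|A_0|^2=|\det\partial_{x'}\partial_yS|\,J_u(y)/J_u(x)$.

Write $u'=(u_1,\dots,u_{k_0})$ and let $u''$ denote the other variables. An \emph{amplitude} is a function $a(u,y;h)$ with $y$-support in a fixed compact subset of $\Omega$, whose derivatives in $(u',y)$ are bounded uniformly in $u''$ and $h$, and which converges uniformly to a continuous function $a_0(u,y)$. Put
\begin{gather*}
W_af(u)=(2\pi h)^{-n/2}\int e^{\frac ihS(u,y)}a(u,y;h)f(y)\,dy,\\
\sigma_a^2(u)=\frac1{|\Sigma|}\int|a_0(u,y)|^2\,\delta_0\big(p_0(y,-\partial_yS)-E\big)\,dy .
\end{gather*}
For $z_1,\dots,z_L\in\C$ we obtain
\begin{equation}\label{eq:rep}
\sum_lz_l\,\varphi^{(u)}_{h,t}(\exp_xhv_l)=W_a\varphi_h(u)+O(h^\infty),\qquad \sigma_a^2(u)=\int\Big|\sum_lz_le^{i\xi(v_l)}\Big|^2dm_u(\xi),
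\end{equation}
for an amplitude with $a_0=A_0\sum_l z_le^{i\xi(u,y)(v_l)}$. The second identity is the change of variables $y\mapsto\xi(u,y)$.

All integrations by parts below are in $u'$, with $u''$ frozen. They produce no boundary terms because $\chi$ has compact support, and the resulting constants are uniform in $k\ge k_0$.

\subsection{Properties of the phase}
For four points $y_1,\dots,y_4\in\R^n$, let $\delta$ be their diameter and put
\begin{gather*}
\lambda(\theta)=\theta(y_1)+\theta(y_2)-\theta(y_3)-\theta(y_4),\\
D=\min\big(|y_1-y_3|+|y_2-y_4|,\ |y_1-y_4|+|y_2-y_3|\big)\le2\delta .
\end{gather*}
Let $\tau(u,y)=\partial_{u'}S(u,y)\in\R^{k_0}$. The following is proved in Section \ref{sec:adm}.

\begin{proposition}\label{prop:phase}
For small $t>0$ there are $k_0$, $c>0$, $\varepsilon_0>0$ and $w_0\in\R^{k_0}$ such that for all $u\in B^\infty(\varepsilon_0)$ and $y,y_i\in\overline\Omega$:
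\begin{enumerate}
\item[(A1)] the map $w\mapsto(\partial_y,\partial_y^2)(w\cdot\tau)(u,y)$ is onto $\R^n\times\mathrm{Sym}_n(\R)$;
\item[(A2)] $|\tau(u,y_1)-\tau(u,y_2)|\ge c|y_1-y_2|$ and $|\lambda(\tau(u,\cdot))|\ge c\,\delta D$;
\item[(A3)] $|w_0\cdot\tau(u,y)-1|\le1/10$;
\item[(B)] the functions $\partial_{u_\alpha}S(u,\cdot)$, $\alpha\ge1$, span a dense subspace of $C(Y_u;\R)$.
\end{enumerate}
\end{proposition}

We also need an elementary fact.

\begin{lemma}\label{lem:four}
\emph{(i)} We have $|\lambda(\theta)|\le D\sup|\nabla\theta|$, the supremum being over the convex hull of the $y_i$. Moreover $|\lambda(\theta)|\le C\|\theta\|_{C^2}(|\lambda(y)|+\delta D)$, where $\lambda(y)=y_1+y_2-y_3-y_4$.

\emph{(ii)} There are a vector $l$ and a quadratic form $Q$, of norm at most $1$, such that $\theta(y)=\delta\,l\cdot(y-y_1)+Q(y-y_1)$ satisfies $\lambda(\theta)\ge c_n\delta D$.
\end{lemma}

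\begin{proof}
The first bound in (i) is the mean value theorem. The second follows on subtracting from $\theta$ its linear Taylor polynomial at $y_1$.

For (ii), rescale so that $\delta=1$ and $y_1=0$. Write $y_{1,2}=p\pm a$ and $y_{3,4}=p'\pm a'$, with labels such that $|a-a'|\le|a+a'|$. Then
\[
\lambda(y)=2(p-p'),\qquad\lambda(yy^T)=2(pp^T-p'p'^T)+2(aa^T-a'a'^T).
\]
Since $\|aa^T-a'a'^T\|\ge c|a-a'||a+a'|$, we get
\[
|\lambda(y)|+\|\lambda(yy^T)\|\ge c\big(|p-p'|+|a-a'||a+a'|\big).
\]
Also $1\le|p-p'|+2|a+a'|$ and $D\le2\min(1,|p-p'|+|a-a'|)$. So the right side is at least $cD$.
\end{proof}

\section{Variance}\label{sec:variance}

The next lemma is a form of the $W^*W$ argument of \cite{ET,CJT}. We state it in any dimension $m$ because we also apply it to products. A \emph{cylinder function} is a function of finitely many $u_\alpha$.

\begin{lemma}\label{lem:TT}
Let $Wf(u)=(2\pi h)^{-m/2}\int_{\R^m}e^{i\tilde S(u,y)/h}a(u,y;h)f(y)\,dy$, where $\tilde S$ and $a$ have the regularity described above. Suppose that $|\partial_{u'}\tilde S(u,y)-\partial_{u'}\tilde S(u,y')|\ge c|y-y'|$ for $y,y'$ near the support of $a$. Then $W:L^2\to L^2(\nu_k)$ is bounded uniformly in $h$ and $k$. For a smooth cylinder function $\beta$, we have $\|W^*\beta W-\Op_h(s)\|\to0$, where $s\in C_c^\infty(\R^{2m})$ is defined by
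\[
\int s(y,\eta)H(\eta)\,d\eta=\E\big[\beta(u)|a_0(u,y)|^2H(-\partial_y\tilde S(u,y))\big]\qquad\text{for all }H\in C(\R^m).
\]
\end{lemma}

\begin{proof}
The hypothesis makes $u'\mapsto\partial_y\tilde S$ a submersion, so $s$ is smooth. The kernel of $W^*\beta W$ is
\[
K(y,y')=(2\pi h)^{-m}\,\E\big[\beta\, e^{\frac ih(\tilde S(u,y')-\tilde S(u,y))}\overline{a(u,y)}a(u,y')\big].
\]
All $u'$-derivatives of $\tilde S(u,y')-\tilde S(u,y)$ are $O(|y-y'|)$. Integration by parts thus gives $|K|\le C_Nh^{-m}\langle(y-y')/h\rangle^{-N}$. Uniformly for bounded $z$,
\[
(2\pi h)^mK(y,y+hz)\to\int e^{-iz\cdot\eta}s(y,\eta)\,d\eta .
\]
The kernel of $\Op_h(s)$ has the same decay and the same limit. Schur's test proves both claims.
\end{proof}

By (A2) the lemma applies to $W_a$. If $\varphi_h$ is QE, then $\langle\Op_h(s)\varphi_h,\varphi_h\rangle\to\int s\,d\omega_E$, which reads
\begin{equation}\label{eq:second}
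\E\big[\beta\,|W_a\varphi_h|^2\big]\to\E\big[\beta\,\sigma_a^2\big].
\end{equation}
By uniform approximation this holds for every continuous $\beta$.

Next let $\zeta,\zeta'\in C_c^\infty(\Omega)$ have disjoint supports. The product $W_{a\zeta}\varphi_h\cdot W_{a\zeta'}\varphi_h$ is of the form $W(\varphi_h\otimes\varphi_h)$, with $m=2n$ and phase $S(u,y)+S(u,y')$. For $y_1,y_3$ near $\supp\zeta$ and $y_2,y_4$ near $\supp\zeta'$, we have $\delta\ge c$ and $D\ge c(|y_1-y_3|+|y_2-y_4|)$. So (A2) gives the hypothesis of the lemma. The semiclassical measure of $\varphi_h\otimes\varphi_h$ is $\omega_E\otimes\omega_E$, and therefore
\begin{equation}\label{eq:pair}
\E\big[|W_{a\zeta}\varphi_h|^2|W_{a\zeta'}\varphi_h|^2\big]\to\E\big[\sigma_{a\zeta}^2\sigma_{a\zeta'}^2\big].
\end{equation}

By (A3), integration by parts in the direction $w_0$ gives
\begin{equation}\label{eq:unbalanced}
\E\big[(W_a\varphi_h)^i(\overline{W_a\varphi_h})^j\big]=O(h^\infty)\qquad(i\ne j,\ i+j\le4).
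\end{equation}
In particular, the variance of $\Re\varphi^{(u)}_{h,t}(x)$ tends to $\frac12\E\sigma^2$ for every QE sequence.

\subsection{Decomposition into pieces}\label{sec:pieces}
Fix $a$ and a QE sequence. The projection of $\omega_E$ to $\Omega$ has bounded density, so
\begin{equation}\label{eq:base}
\limsup_{h\to0}\mu_h(\pi^{-1}K)\le C|K|\qquad\text{for compact }K\subset\Omega .
\end{equation}
Likewise, \eqref{eq:second} and the boundedness of $W_a$ give $\E\sigma^2_{a\zeta}\le C\int_\Omega|\zeta|^2dy$ for smooth $\zeta$.

For small $\ell,\gamma>0$, let $Q_1,\dots,Q_J\subset\Omega$ be the closed cubes of a grid of side $\ell$ that meet the $y$-support of $a$. Choose $\zeta_j\in C_c^\infty(\operatorname{int}Q_j;[0,1])$ so that $\zeta_0=1-\sum_{j\ge1}\zeta_j$ vanishes on $\bigcup Q_j$ outside a compact set of measure at most $\gamma$. Put
\[
F_j=W_{a\zeta_j}\varphi_h,\qquad\sigma_j^2=\sigma^2_{a\zeta_j},\qquad\bar\sigma^2=\sum_{j\ge1}\sigma_j^2 .
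\]
Then $W_a\varphi_h=\sum_{j\ge0}F_j$. With $C$ independent of $\ell$, $\gamma$ and $k$,
\begin{equation}\label{eq:gap}
\bar\sigma^2\le\sigma_a^2\le C,\qquad\E\sigma_0^2+\E(\sigma_a^2-\bar\sigma^2)\le C\gamma,\qquad\sigma_j^2\le C\ell^{n-1}\quad(j\ge1).
\end{equation}

\section{Fourth moment}\label{sec:fourth}

\begin{proposition}\label{prop:L4}
For each amplitude $a$ there are $\ell_0,C>0$ with the following property. Let $\zeta$ be smooth with $|\zeta|\le1$, and let $K$ be a compact neighborhood of the $y$-support of $a\zeta$, of diameter at most $\ell_0$. Then for small $h$, depending on $\zeta$ and $K$, and all $c$ with $\|c\|_{L^2(d_h\rho)}\le1$,
\[
\E|W_{a\zeta}\T^*c|^4\le C\iint_{\pi^{-1}K\times\pi^{-1}K}\frac{|c(\rho)|^2|c(\rho')|^2}{(\kappa+\dist(\rho,\rho'))^n}\,d_h\rho\,d_h\rho'+O(h^\infty).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: single packets.} By \eqref{eq:T} and the substitution $v\mapsto\kappa v$, we have $W_{a\zeta}\T^*c=\int c(\rho)\Phi_\rho\,d_h\rho$, where
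\begin{gather*}
\Phi_\rho(u)=\kappa^{-n/2}e^{\frac ihS(u,y)}B\big(u,y,(\eta+\partial_yS(u,y))/\kappa\big),\\
B(u,y,\omega)=(2\pi)^{-n/2}\int e^{i\omega\cdot v}e^{iR(u,y,v)}(a\zeta)(u,\exp_y\kappa v)\chi_0(v)\,dv .
\end{gather*}
Here $R=h^{-1}\big(S(u,\exp_y\kappa v)-S(u,y)-\kappa\,\partial_yS\cdot v\big)$ is bounded with all derivatives in $(u',v)$. So $B$ is smooth in $u'$ and Schwartz in $\omega$, with uniform bounds. Each derivative that falls on $\zeta$ brings a factor $\kappa$, so any finitely many of these bounds are independent of $\zeta$ once $h$ is small.

For small $h$ only $y\in K\cap\Omega$ contributes. Momenta outside a large ball contribute $O(h^\infty)$. We may thus assume that $c$ is supported over $K\cap\Omega$ and in a fixed compact set, on which $\dist$ is comparable to the Euclidean distance. Put
\[
w_\rho(u)=\big\langle(\eta+\partial_yS(u,y))/\kappa\big\rangle^{-4n}.
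\]

\emph{Step 2: four packets.} We claim that
\begin{equation}\label{eq:quad}
\big|\E[\Phi_{\rho_1}\Phi_{\rho_2}\overline{\Phi_{\rho_3}\Phi_{\rho_4}}]\big|\le C\kappa^{-2n}\langle D/\kappa\rangle^{-4n}\int\prod_{i=1}^4w_{\rho_i}\,d\tilde\nu,
\end{equation}
where $\tilde\nu$ is the product of Lebesgue measure on $\{u'\in(\operatorname{conv}\supp\chi(\cdot/\varepsilon))^{k_0}\}$ and the law of $u''$. This is clear if $D\le\kappa$, so let $D>\kappa$.

Take $\theta$ from Lemma \ref{lem:four}(ii). By (A1) there is a vector field $X$ in the variables $u'$ such that $XS(u,\cdot)$ and $\theta$ have the same first and second derivatives at $y_1$, for every $u$. Using the right inverse $\mathcal J^T(\mathcal J\mathcal J^T)^{-1}$ of the map $\mathcal J$ in (A1), we get $X$ bounded with all derivatives, uniformly in the $y_i$.

These jets do not depend on $u$. Hence the first and second derivatives of $X^jS(u,\cdot)$ vanish at $y_1$ for $j\ge2$. On the convex hull of the $y_i$, the functions $XS-\theta$ and $X^jS$, $j\ge2$, therefore have gradient $O(\delta^2)$. For the phase $\phi=\lambda(S(u,\cdot))$, Lemma \ref{lem:four}(i) gives
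\[
X\phi=\lambda(\theta)+O(\delta^2D)\ge c\,\delta D,\qquad X^j\phi=O(\delta^2D)\quad(j\ge2),
\]
provided $\ell_0$ is small. Moreover $X^j\partial_yS(u,y_i)=O(\delta)$ for $j\ge1$. Applying $X^j$ to the product of the four factors $B$ thus gives $O\big((1+\delta/\kappa)^j\prod w_{\rho_i}\big)$. Each integration by parts along $X$ gains a factor
\[
C\,\frac{h(1+\delta/\kappa)}{\delta D}\le C\,\frac\kappa D,
\]
since $\delta\ge D/2>\kappa/2$. This proves \eqref{eq:quad}.

\emph{Step 3: a square function.} Let $H(u,y)=(2\pi h)^{-n}\int|c(y,\eta)|w_{(y,\eta)}(u)\,d\eta$. By Cauchy--Schwarz, $\kappa^n\int H^2dy\le C\int|c|^2w_\rho\,d_h\rho$. The factor $\langle D/\kappa\rangle^{-4n}$ is at most a constant times
\[
\langle(y_1-y_3)/\kappa\rangle^{-2n}\langle(y_2-y_4)/\kappa\rangle^{-2n}
\]
plus the same expression with $y_3$ and $y_4$ exchanged. So \eqref{eq:quad} and Young's inequality give
\[
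\E|W_{a\zeta}\T^*c|^4\le C\kappa^{-2n}\int\Big(\kappa^n\int H^2dy\Big)^2d\tilde\nu\le C\kappa^{-2n}\int\Big(\int|c|^2w_\rho\,d_h\rho\Big)^2d\tilde\nu .
\]

\emph{Step 4: two packets.} It remains to show that
\begin{equation}\label{eq:two}
\int w_\rho w_{\rho'}\,d\tilde\nu\le C\kappa^{2n}(\kappa+|\rho-\rho'|)^{-n}.
\end{equation}
By (A1), $z=\partial_yS(u,y)$ has bounded density under $\tilde\nu$, so
\begin{equation}\label{eq:one}
\int w_\rho\,d\tilde\nu\le C\kappa^n .
\end{equation}
Let $d=|y-y'|$. If $|\eta-\eta'|\ge C_1(\kappa+d)$ with $C_1$ large, then $w_\rho w_{\rho'}\le C(\kappa/|\eta-\eta'|)^n(w_\rho+w_{\rho'})$, and \eqref{eq:one} gives \eqref{eq:two}. Otherwise $\kappa+|\rho-\rho'|\le C(\kappa+d)$, and \eqref{eq:one} suffices when $d\le\kappa$.

Finally let $\kappa<d\le\ell_0$, and put
\[
z'=d^{-1}\big(\partial_yS(u,y')-\partial_yS(u,y)\big)=\partial_y^2S(u,y)\,\frac{y'-y}{d}+O(d).
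\]
By (A1), for small $\ell_0$ the map $u'\mapsto(z,z')$ is a submersion onto $\R^{2n}$ with uniform bounds. So $(z,z')$ has bounded density, and the integral in \eqref{eq:two} is at most
\[
C\iint\langle(\eta+z)/\kappa\rangle^{-4n}\langle(\eta'+z+d\,z')/\kappa\rangle^{-4n}\,dz'\,dz\le C\kappa^{n}(\kappa/d)^n. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:fourth}}
Write $\varphi^{(u)}_{h,t}(x)=W_a\varphi_h+O(h^\infty)$. The first assertion follows from Proposition \ref{prop:L4} with $c=\T\varphi_h$ and a fixed partition of unity.

For the second, let $\mathcal E(r)=\limsup_h\int U_{h,r}\,d\mu_h$ and use the pieces of Section \ref{sec:pieces}. Apply Proposition \ref{prop:L4}, separate the pairs at distance at most $r$ from the others, and use \eqref{eq:base}. This gives
\[
\limsup_h\sum_{j\ge1}\E|F_j|^4\le C\big(\mathcal E(r)+r^{-n}\ell^n\big),\qquad\limsup_h\E|F_0|^4\le C\big(\mathcal E(r)+r^{-n}\gamma^2\big).
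\]
For $F_0$ we used the fixed partition of unity again.

If two unordered pairs of positive indices $\{i,j\}$ and $\{i',j'\}$ differ, then $D$ is bounded below on the corresponding supports. By (A2) and nonstationary phase, $\E[F_iF_j\overline{F_{i'}F_{j'}}]=O(h^\infty)$. Hence, by \eqref{eq:pair},
\[
\E\Big|\sum_{j\ge1}F_j\Big|^4=2\,\E\bar\sigma^4-2\sum_{j\ge1}\E\sigma_j^4+\sum_{j\ge1}\E|F_j|^4+o(1).
\]
Let $h\to0$, then $\ell,\gamma\to0$, then $r\to0$. By \eqref{eq:gap} we obtain $\E|W_a\varphi_h|^4\to2\,\E\sigma^4$. By \eqref{eq:unbalanced},
\[
\E(\Re W_a\varphi_h)^4=\tfrac38\,\E|W_a\varphi_h|^4+o(1)\to3\,\E(\sigma^2/2)^2. \tag*{\qed}
\]

\begin{remark}
Strongly diffuse QE sequences exist. Let $\varphi_h$ be uniformly distributed on the unit sphere of a complex eigenspace of $S^n$. Then the mean of $\mu_h\otimes\mu_h$ is at most $2\bar\mu\otimes\bar\mu$, where $\bar\mu$ is the mean of $\mu_h$. Since $\bar\mu$ is rotation invariant, the mean of $\int U_{h,r}\,d\mu_h$ is $O(r^{n-1})+O(h^\infty)$. Markov's inequality and the quantum ergodicity of random harmonics \cite{Ze} allow us to select the required sequence.
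\end{remark}

\section{The limit law}\label{sec:law}

\subsection{Proof of Theorem \ref{thm:clt}}
Let $a$ be the amplitude in \eqref{eq:rep}, let $\psi=W_a\varphi_h$, and let $\beta$ be continuous with $|\beta|\le1$. We show that for each small $\gamma>0$ there is $k_1$ such that
\begin{equation}\label{eq:char}
\limsup_{h\to0}\big|\E[\beta e^{i\Re\psi}]-\E[\beta e^{-\sigma_a^2/4}]\big|\le C\gamma^{1/2}\qquad(k_1\le k\le\infty).
\end{equation}
Given $u$, the number $e^{-\sigma_a^2/4}$ is the mean of $e^{i\Re\sum z_l\mathfrak F_u(v_l)}$. Second moments are bounded uniformly in $h$ and $k$, so the laws are tight. The theorem therefore follows from \eqref{eq:char} by approximating $\Psi$ with trigonometric polynomials in the last $L$ variables.

\emph{Step 1: a Lindeberg condition.} Choose $r$ with $\limsup_h\mu_h\{U_{h,r}>\gamma\}\le\gamma$. Choose $\ell$ small, with $r^{-n}\ell^n\le\gamma$, and form the pieces of Section \ref{sec:pieces}. Sums over $j$ now run from $1$ to $J$. Put
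\[
f=\T^*\big(\mathbf 1_{\{U_{h,r}\le\gamma\}}\T\varphi_h\big),\qquad F_j'=W_{a\zeta_j}f .
\]
Then $\|\varphi_h-f\|^2\le\gamma+o(1)$. Since $W_a$ is bounded and the $\zeta_j$ have disjoint supports,
\[
\sum_j\E|F_j-F_j'|^2\le C\gamma+o(1).
\]
Proposition \ref{prop:L4} and \eqref{eq:base} give
\[
\sum_j\E|F_j'|^4\le C(\gamma+r^{-n}\ell^n)+o(1).
\]
As $\min(|F|^2,|F|^4)\le16|F'|^4+4|F-F'|^2$ for all complex $F,F'$, we conclude that
\begin{equation}\label{eq:lind}
\mathcal L:=\sum_j\E\min(|F_j|^2,|F_j|^4)\le C\gamma+o(1).
\end{equation}

\emph{Step 2: a law of large numbers.} Let $Z_j=\min(|F_j|^2,1)$. Both $\sum\E Z_j^2$ and $\sum\E(|F_j|^2-Z_j)$ are at most $\mathcal L$. By \eqref{eq:pair} and \eqref{eq:second},
\[
\E\Big(\sum Z_j\Big)^2\le\E\bar\sigma^4+\mathcal L+o(1),\qquad\E\Big[\bar\sigma^2\sum Z_j\Big]\ge\E\bar\sigma^4-C\mathcal L-o(1).
\]
Thus $\E(\sum Z_j-\bar\sigma^2)^2\le C\mathcal L+o(1)$. With \eqref{eq:gap} and \eqref{eq:lind}, this gives
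\begin{equation}\label{eq:lln}
\E\Big|\sum_j|F_j|^2-\sigma_a^2\Big|\le C\gamma^{1/2}+o(1).
\end{equation}

\emph{Step 3: independent phases.} Fix $\vartheta\in\{0,\frac\pi2,\pi,\frac{3\pi}2\}^J$. By (B), for each $u$ there is a finitely supported sequence $w$ with
\begin{equation}\label{eq:approx}
|w\cdot\partial_uS(u,y)-\vartheta_j|<\gamma\qquad\text{for }y\in Y_u\cap\supp\zeta_j,\quad1\le j\le J .
\end{equation}
This condition is open in $u$, and the cube is compact. So there are a finite partition of unity by smooth cylinder functions $\beta_i\ge0$, and vectors $w_i$, such that \eqref{eq:approx} holds with $w=w_i$ on $\supp\beta_i$. Choose $k_1\ge k_0$ so that the $w_i$, for all $4^J$ choices of $\vartheta$, vanish beyond the coordinate $k_1$. Let $k\ge k_1$.

Translation by $hw_i$ changes the measure $\beta\beta_i\,d\nu_k$ by $o(1)$ in total variation. Hence
\[
\E[\beta e^{i\Re\psi}]=\sum_i\E\big[\beta\beta_i\,e^{i\Re\psi(u+hw_i)}\big]+o(1).
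\]
The difference $\psi(u+hw_i)-\sum_je^{i\vartheta_j}F_j(u)$ equals $W_{\tilde a}\varphi_h(u)$ for an amplitude $\tilde a$ with
\[
\tilde a_0=\Big(e^{iw_i\cdot\partial_uS}-\sum_je^{i\vartheta_j}\zeta_j\Big)a_0 .
\]
By \eqref{eq:approx}, $|\tilde a_0|\le(\gamma+\zeta_0)|a_0|$ for $u\in\supp\beta_i$ and $y\in Y_u$. So \eqref{eq:second} and \eqref{eq:gap} give
\[
\limsup_h\sum_i\E\Big[\beta_i\Big|\psi(u+hw_i)-\sum_je^{i\vartheta_j}F_j(u)\Big|^2\Big]\le C\gamma .
\]
Therefore, for every $\vartheta$,
\begin{equation}\label{eq:phases}
\Big|\E[\beta e^{i\Re\psi}]-\E\Big[\beta\prod_je^{i\Re(e^{i\vartheta_j}F_j)}\Big]\Big|\le C\gamma^{1/2}+o(1).
\end{equation}

\emph{Step 4: conclusion.} Average \eqref{eq:phases} over $\vartheta$. The product becomes $\prod_jg(F_j)$, where $g(F)=\frac12(\cos\Re F+\cos\operatorname{Im}F)$. We have $|g|\le1$ and
\[
|g(F)-e^{-|F|^2/4}|\le C\min(|F|^2,|F|^4).
\]
By \eqref{eq:lind}, we may replace the product by $\exp(-\frac14\sum|F_j|^2)$ at a cost $C\gamma+o(1)$. Now \eqref{eq:lln} gives \eqref{eq:char}. \qed

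\subsection{Proof of Theorem \ref{thm:sharp}}
Write $\psi_h=W_a\varphi_h+O(h^\infty)$.

(1) Under either hypothesis $|\psi_h|^2$ is uniformly integrable. In the first case this is because $\psi_h$ converges in law and, by \eqref{eq:second}, the second moments converge to that of the limit.

Let $s\ge0$ be the symbol of $W_a^*W_a$ from Lemma \ref{lem:TT}. Since $\chi(0)\ne0$, it is positive on $G_0^{-t}(\Sigma\cap T^*_xM)$. Take $\mathcal N=\{s>c\}$ with $c>0$ small, and put
\[
c_h=\mathbf 1_{\mathcal N\cap X_h}\T\varphi_h,\qquad\psi_h'=W_a\T^*c_h .
\]
By Step 1 of Proposition \ref{prop:L4} and \eqref{eq:one}, $\E|\Phi_\rho|\le C\kappa^{n/2}$. The set $\mathcal N\cap X_h$ has $d_h\rho$-measure $o(\kappa^{-n})$. So by Cauchy--Schwarz,
\[
\E|\psi'_h|\le C\kappa^{n/2}\int|c_h|\,d_h\rho\to0 .
\]
As $\psi_h'$ is bounded in $L^2$, uniform integrability gives $\E[\psi_h\overline{\psi_h'}]\to0$. On the other hand, by Lemma \ref{lem:TT} and \eqref{eq:toeplitz},
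\[
\E[\psi_h\overline{\psi_h'}]=\langle\T\Op_h(s)\varphi_h,c_h\rangle+o(1)=\int_{\mathcal N\cap X_h}s\,d\mu_h+o(1).
\]

(2) We use sums of Gaussian beams, as in \cite{JZ}. Take $J$ distinct closed orbits in $S^*S^n$, and let $\varphi_h$ be the normalized sum of the corresponding highest weight harmonics of a common degree. It is microlocalized on these orbits, and its semiclassical measure is the average of the $J$ orbit measures.

The map $(u',y)\mapsto(y,-\partial_yS)$ is a submersion. So the preimage of the orbits has dimension $k_0-(n-1)<k_0$, and its projection to $u'$ is a null set. For almost every $u$, the graph of $-\partial_yS(u,\cdot)$ thus misses the orbits, and $\psi_h(u)=O(h^\infty)$. Since $\psi_h$ is bounded in $L^2$, we get $\E|\psi_h|\to0$.

Now let $J\to\infty$, with orbits that equidistribute, and choose the degree large enough for each $J$. We obtain a QE sequence with $\E|\psi_h|\to0$. The second moment converges by \eqref{eq:second}, and H\"older's inequality forces all higher moments to diverge.

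(3) We have $|\psi_h(0)|=|\varphi_h(x)|$ and $|\partial_uW_a\varphi_h|\le Ch^{-1-n/2}$. Hence $|\psi_h(u)|\ge h^{-\gamma}-C$ for $|u|\le h^{1+n/2}$. This gives $\E|\psi_h|^p\ge c\,h^{k(1+n/2)-\gamma p}$ for small $h$. \qed

\section{Arithmetic surfaces}\label{sec:hecke}

Let $G=\mathrm{PSL}_2(\R)$ and $X=\Gamma\backslash G\cong S^*M$. Give $G$ a left invariant metric, and let $B_r$ be the ball of radius $r$ about the identity. Let $\mathcal O(m)$ be the set of elements of $\mathcal O$ of norm $m$. Hecke indices $m$ are always positive and prime to the discriminant. The operators
\[
T_mf(g)=m^{-1/2}\sum_{\gamma\in\mathcal O(1)\backslash\mathcal O(m)}f(m^{-1/2}\gamma g)
\]
are self-adjoint on $L^2(X)$, preserve positivity, and commute with right translations. They satisfy $T_mT_{m'}=\sum_{d\mid(m,m')}T_{mm'/d^2}$.

Decompose $L^2(X)=\C\oplus\bigoplus_\pi V_\pi$ into joint eigenspaces. In this section $\pi$ labels these spaces. We write $\lambda_\pi(m)$ for the eigenvalues and $f_\pi$ for the projection of $f$ to $V_\pi$. By the Jacquet--Langlands correspondence \cite{JL} and strong multiplicity one, each $\pi$ corresponds to a cuspidal representation of $\mathrm{GL}_2$ with trivial central character, whose conductor is the discriminant. The Casimir operator $\mathcal C$ acts on $V_\pi$ by a scalar $c_\pi$, and the analytic conductor of $\pi$ is $O(1+|c_\pi|)$. We use the following published results.

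\begin{enumerate}
\item[(H1)] $|\lambda_\pi(p)|\le2p^{7/64}$ for primes $p$ (Kim--Sarnak \cite{KS}).
\item[(H2)] Fix $H\in C_c^\infty([0,2);[0,1])$ equal to $1$ on $[0,1]$. For $N\ge1$ and $\theta>1/4$,
\[
\Big|\sum_m\lambda_\pi(m)H(m/N)\Big|\le C_\theta N^{1/2}(1+|c_\pi|)^{\theta}.
\]
This is Mellin inversion and the convexity bound for $L(\frac12+it,\pi)$ \cite[Chapter 5]{IK}.
\item[(H3)] The symmetric square of $\pi$ is cuspidal on $\mathrm{GL}_3$ \cite{GJ}, since $\pi$ is a twist of the Steinberg representation at the ramified primes and so is not dihedral. Its coefficient at $p$ is $\lambda_\pi(p^2)$, and its analytic conductor is polynomially bounded in $1+|c_\pi|$. The map $\pi\mapsto\mathrm{sym}^2\pi$ has fibers of bounded size, because $\mathrm{sym}^2\pi$ determines $\pi$ up to a twist \cite[Theorem 4.1.2]{Ra}.
\item[(H4)] Let $\Pi$ range over the cuspidal representations of $\mathrm{GL}_3$ over $\mathbb Q$ with trivial central character and analytic conductor at most $Q$, and let $q_\Pi$ be the conductor. If $N\ge Q^{19}$, then for every $\epsilon>0$,
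\[
\sum_\Pi\Big|\sum_{m\le N,\ (m,q_\Pi)=1}a_m\lambda_\Pi(m)\Big|^2\le C_\epsilon N^{1+\epsilon}\sum_{m\le N}|a_m|^2 .
\]
This is \cite[Theorem 1.1 and the first remark after it]{TZ}, which builds on \cite{DK}.
\end{enumerate}

Call a measurable set $Z\subset X$ \emph{$r$-thin} if it is covered by at most $Kr^{-2.01}$ balls of radius $r$. Constants may depend on $K$.

\begin{proposition}\label{prop:thin}
There is $\delta_1>0$ such that $\int_Z|v|^2\le Cr^{\delta_1}\|v\|^2$ for every $\pi$, every $v\in V_\pi$, every $r\in(0,1)$, and every $r$-thin set $Z$.
\end{proposition}

\begin{proof}
By duality it suffices to prove $\|f_\pi\|^2\le Cr^{\delta_1}$ for $f$ supported in $Z$ with $\|f\|=1$. We may assume that $r$ is small. Put $L=r^{-1/16}$, let $\mathcal P$ be the set of primes in $[L/2,L]$, and let
\[
\mathcal A=|\mathcal P|^{-1}\sum_{p\in\mathcal P}T_{p^2}.
\]
Its eigenvalue on $V_\pi$ is $\alpha_\pi=|\mathcal P|^{-1}\sum_p\lambda_\pi(p)^2-1$, which lies in $[-1,4L^{7/32}]$.

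\emph{Step 1: a smooth majorant.} Let $f^{[r]}(g)^2$ be the mean of $|f(gb)|^2$ over $b\in B_r$. Then $\|f^{[r]}\|=\|f\|$, and $f^{[r]}(g)\le C_0f^{[2r]}(gb)$ for $b\in B_r$. Let $\phi_r$ be a smooth probability density supported in $B_r$, with $\|\mathcal C\phi_r\|_1\le Cr^{-2}$. Put
\[
F(g)=C_0\int f^{[2r]}(gb)\phi_r(b)\,db .
\]
Then $F\ge f^{[r]}$, $\|F\|\le C$ and $\|\mathcal CF\|\le Cr^{-2}$. The support of $F$ is $r$-thin, with a larger $K$, so its volume is at most $Cr^{0.99}=CL^{-15.84}$. Thus the projection of $F$ to the constants satisfies
\begin{equation}\label{eq:const}
\|F_{\mathrm{const}}\|^2\le CL^{-15.84}.
\end{equation}
Let $\mathcal B=\sum a_mT_m$ and $\mathcal B^+=\sum a_m^+T_m$ with $a_m^+\ge|a_m|$. Minkowski's inequality gives $(\mathcal Bf)^{[r]}\le\mathcal B^+(f^{[r]})\le\mathcal B^+F$, and hence
\begin{equation}\label{eq:dom}
\|\mathcal Bf\|\le\|\mathcal B^+F\| .
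\end{equation}

Each $\langle T_mF,F\rangle$ is nonnegative, so a sharp sum over $m$ is bounded by the smoothed sum. On the constants, $\sum H(m/N)T_m$ has eigenvalue $O(N^{3/2})$. Take $\theta=\frac14+\frac1{320}$ in (H2). By H\"older's inequality, $\sum(1+|c_\pi|)^\theta\|F_\pi\|^2\le Cr^{-2\theta}=CL^{8.1}$. With \eqref{eq:const} this gives
\begin{equation}\label{eq:smooth}
\sum_{m\le N}\langle T_mF,F\rangle\le C\big(N^{1/2}L^{8.1}+N^{3/2}L^{-15.84}\big).
\end{equation}

\emph{Step 2: the case $\alpha_\pi\ge-1/2$.} By (H1), $\sum_{p\in\mathcal P}|\lambda_\pi(p)|\ge cL^{57/64}/\log L$. Apply \eqref{eq:dom} with
\[
\mathcal B=\Big(\sum_{p\in\mathcal P}\operatorname{sgn}(\lambda_\pi(p))T_p\Big)^{12},\qquad\mathcal B^+=\Big(\sum_{p\in\mathcal P}T_p\Big)^{12}.
\]
A product $T_{p_1}\cdots T_{p_{24}}$ is a sum of boundedly many $T_m$ with $m=p_1\cdots p_{24}/d^2$, where $d$ is a product of $j\le12$ primes of $\mathcal P$. Here $m\le L^{24-2j}$, and for given $m$ and $j$ there are $O(L^j)$ possible tuples. By \eqref{eq:smooth},
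\[
\|\mathcal B^+F\|^2\le C\sum_{j=0}^{12}L^j\big(L^{12-j+8.1}+L^{36-3j-15.84}\big)\le CL^{20.16}.
\]
The square of the eigenvalue of $\mathcal B$ on $V_\pi$ is at least $cL^{21.375}(\log L)^{-24}$. Therefore
\begin{equation}\label{eq:efficient}
\|f_\pi\|^2\le CL^{-1}\|f\|^2\qquad\text{if }\alpha_\pi\ge-1/2 .
\end{equation}
This holds for every function with $r$-thin support, and in particular for $F$.

\emph{Step 3: few $\alpha_\pi$ are large.} We claim that for some fixed $\varsigma\in(0,1/10]$, the set
\[
\mathcal R=\{\pi:\ |c_\pi|\le r^{-4},\ \alpha_\pi>L^{-\varsigma}\}
\]
has $O(L^{1/4})$ elements. By (H3), the symmetric squares of its members have analytic conductor at most $Q=L^{A}$, with $A$ fixed. Fix an integer $j\ge19A$ and put $\varsigma=1/(10j)$.

For $\pi\in\mathcal R$, let $s_i=\sum_{p\in\mathcal P}\lambda_\pi(p^2)^i$. We have $s_1>L^{-\varsigma}|\mathcal P|$. For each $i\ge2$,
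\[
|s_i|\le|\mathcal P|(4L^{7/32})^i=o(s_1^i).
\]
By Newton's identities, the $j$-th elementary symmetric function of the numbers $\lambda_\pi(p^2)$ is $(1+o(1))s_1^j/j!$. This function equals $\sum\lambda_{\mathrm{sym}^2\pi}(m)$, summed over the products $m$ of $j$ distinct primes of $\mathcal P$. So (H3) and (H4), with $N=L^j$, give
\[
|\mathcal R|\,(L^{-\varsigma}|\mathcal P|)^{2j}\le C_\epsilon L^{j+\epsilon}|\mathcal P|^j .
\]
Since $2j\varsigma=1/5$ and $|\mathcal P|\ge cL/\log L$, the claim follows.

\emph{Step 4: the case $\alpha_\pi<-1/2$.} By \eqref{eq:dom}, and because $\langle\mathcal AF,F\rangle\ge0$,
\[
\tfrac14\|f_\pi\|^2\le\|\mathcal Af\|^2\le\|\mathcal AF\|^2\le\langle(\mathcal A^2+\mathcal A)F,F\rangle .
\]
We expand the last expression spectrally.
\begin{itemize}
\item The constants contribute $O(L^{2-15.84})$, by \eqref{eq:const}.
\item The $\pi'$ with $\alpha_{\pi'}\le L^{-\varsigma}$ contribute at most $CL^{-\varsigma}$, since $\alpha^2+\alpha\le0$ on $[-1,0]$.
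\item The other $\pi'$ with $|c_{\pi'}|>r^{-4}$ contribute at most $CL^{7/16}r^8\|\mathcal CF\|^2\le CL^{7/16}r^4$.
\item The remaining $\pi'$ lie in $\mathcal R$, and \eqref{eq:efficient} applies to each $F_{\pi'}$. They contribute at most $CL^{1/4}L^{7/16}L^{-1}$.
\end{itemize}
Hence $\|f_\pi\|^2\le CL^{-\varsigma}$. The proposition holds with $\delta_1=\varsigma/16$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hecke}}
The sequence is QE by Lindenstrauss's theorem \cite{Li}, so we only need to show that it is diffuse.

Write a nonzero covector as $(g,s)$, with direction $g\in X$ and length $s>0$. For fixed $s$, formula \eqref{eq:T} expresses $g\mapsto\T\varphi_h(g,s)$ as an integral of right translates of $\varphi_h$. So this function lies in the same $V_\pi$ as $\varphi_h$. Let $\bar\mu_h$ be the projection of $\mu_h$ to $X$. Integrating Proposition \ref{prop:thin} in $s$ gives $\bar\mu_h(Z)\le Cr^{\delta_1}$ for every $r$-thin $Z$, uniformly in $h$.

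Let $Z_r=\{g:\bar\mu_h(gB_r)>r^{2.01}\}$. A $2r$-separated subset of $Z_r$ has at most $r^{-2.01}$ points, so $Z_r$ is $r$-thin. Summing over dyadic scales, we find that outside a set of $\bar\mu_h$-measure $O(r^{\delta_1})$,
\[
\bar\mu_h(gB_{r'})\le C(r')^{2.01}\qquad\text{for all }r'\le C_1r,
\]
where $C_1$ is any fixed constant. For $\rho=(g,s)$ with such a $g$ and $\frac12\le s\le2$, it follows that $\mu_h(B(\rho,r'))\le C(r')^{2.01}$ for $r'\le r$. As $n=2$, this gives $U_{h,r}(\rho)\le Cr^{0.01}$. The $\mu_h$-measure of $\{s\notin[\frac12,2]\}$ tends to zero. Hence
\[
\limsup_{h\to0}\mu_h\{U_{h,r}>Cr^{0.01}\}\le Cr^{\delta_1}. \tag*{\qed}
\]

\section{Admissible perturbations}\label{sec:adm}

We now prove Proposition \ref{prop:phase}. For a symmetric tensor $b$, put
\[
I_u(b)(y)=-\int_0^tb_{y(s)}\big(\eta(s),\eta(s)\big)\,ds,
\]
the integral being along the $p_u$-trajectory from $y$ to $x$. The first variation of the action is $\partial_{u_\alpha}S=I_u(b_\alpha)$. The map $I_u$ is continuous from smooth tensors to $C^\infty(\overline\Omega)$, and it depends continuously on $u$. Take $t$ so small that $\{|y|\le4t\varrho\}\subset\mathcal W$. By admissibility, the closed span of the $\partial_{u_\alpha}S(u,\cdot)$ contains $I_u(qg_0^{-1})$ for every $q\in C_c^\infty(\mathcal W)$.

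\subsection{Condition (B)}
By \eqref{eq:rescale}, for small $t$ and $\varepsilon$ the map $(s,y)\mapsto y(s)$ embeds $[0,3t/4]\times Y_u$ into $\mathcal W$. For $s\ge3t/4$, the trajectories stay away from the image of $[t/4,t/2]\times Y_u$. Also $\eta(s)\ne0$.

Let $\theta\in C^\infty(Y_u)$, and take $\phi\in C_c^\infty((t/4,t/2))$ with $\int\phi=1$. Define
\[
q(y(s))=-\frac{\theta(y)\phi(s)}{|\eta(s)|^2_{g_0}}
\]
on that image, and $q=0$ elsewhere. Then $q\in C_c^\infty(\mathcal W)$ and $I_u(qg_0^{-1})=\theta$ on $Y_u$. This proves (B).

\subsection{Conditions (A1)--(A3)}
Let $\Omega_1=\{\varrho\le|z|\le3\varrho\}$. For $q\in C_c^\infty(\{|z|<4\varrho\})$, formula \eqref{eq:rescale} shows that, as $t\to0$,
\[
t^{-1}I_0\big(q(\cdot/t)g_0^{-1}\big)(tz)\to-\frac{|z|^2}4\int_0^1q(sz)\,ds\qquad\text{in }C^\infty(\Omega_1).
\]
Any $\theta\in C^\infty(\Omega_1)$ arises as such a limit. Indeed, extend $-4\theta/|z|$ to a smooth function with compact support in $\{0<|z|<4\varrho\}$, and let $q$ be its radial derivative.

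Apply this to the components of $\Theta(z)=(1,z,zz^T)$. Given $\gamma>0$ and any sufficiently small $t$, we obtain $k_0$ and a matrix $\Lambda$ such that
\begin{equation}\label{eq:close}
\|\Lambda\tau(u,t\,\cdot)-\Theta\|_{C^2(\Omega_1)}<\gamma
\end{equation}
at $u=0$. By continuity, \eqref{eq:close} then holds on $B^\infty(\varepsilon_0)$ for some $\varepsilon_0>0$.

We work in the variable $z$. The map $\Theta$ satisfies (A1), (A3) and the first inequality of (A2). By Lemma \ref{lem:four}(ii), it also satisfies $|\lambda(\Theta)|\ge c(|\lambda(z)|+\delta D)$. Extend the error in \eqref{eq:close} to $\R^n$ with $C^2$ norm $O(\gamma)$. By Lemma \ref{lem:four}(i), its image under $\lambda$ is $O(\gamma)(|\lambda(z)|+\delta D)$. So if $\gamma$ is small in terms of $n$ and $\varrho$, all these properties pass from $\Theta$ to $\Lambda\tau$, and hence to $\tau$. Rescaling by $t$ completes the proof. \qed

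\begin{remark}
The proofs of Theorems \ref{thm:fourth} and \ref{thm:sharp} do not use (B). They apply, for small $t$ and $\varepsilon$, to any smooth finite-dimensional family of metrics, linear in $u$ or not, that satisfies the open condition \eqref{eq:close}.
\end{remark}

\begin{thebibliography}{CJT}
\bibitem[Be]{Be} M. V. Berry, \emph{Regular and irregular semiclassical wavefunctions}, J. Phys. A 10 (1977).
\bibitem[Bo]{Bo} J. Bourgain, \emph{On toral eigenfunctions and the random wave model}, Israel J. Math. 201 (2014).
\bibitem[BL]{BL} J. Bourgain and E. Lindenstrauss, \emph{Entropy of quantum limits}, Comm. Math. Phys. 233 (2003).
\bibitem[CJT]{CJT} Y. Canzani, D. Jakobson and J. Toth, \emph{On the distribution of perturbations of propagated Schr\"odinger eigenfunctions}, J. Spectr. Theory 4 (2014); arXiv:1210.4499.
\bibitem[Co]{Co} A. C\'ordoba, \emph{Geometric Fourier analysis}, Ann. Inst. Fourier 32 (1982).
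\bibitem[DK]{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. 139 (2000).
\bibitem[ET]{ET} S. Eswarathasan and J. Toth, \emph{Averaged pointwise bounds for deformations of Schr\"odinger eigenfunctions}, Ann. Henri Poincar\'e 14 (2013).
\bibitem[Fe]{Fe} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. 15 (1973).
\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of GL(2) and GL(3)}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).
\bibitem[HH]{HH} J. Hou and X. Huang, \emph{$L^q$-norm bounds for arithmetic eigenfunctions via microlocal Kakeya--Nikodym estimate}, arXiv:2602.05697.
\bibitem[IV1]{IV1} M. Ingremeau and M. Vogel, \emph{Emergence of Gaussian fields in noisy quantum chaotic dynamics}, arXiv:2306.11617.
\bibitem[IV2]{IV2} M. Ingremeau and M. Vogel, \emph{Improved $L^\infty$ bounds for eigenfunctions under random perturbations in negative curvature}, arXiv:2403.13739.
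\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem[IS]{IS} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. 141 (1995).
\bibitem[JL]{JL} H. Jacquet and R. Langlands, \emph{Automorphic forms on GL(2)}, Lecture Notes in Math. 114, Springer, 1970.
\bibitem[JZ]{JZ} D. Jakobson and S. Zelditch, \emph{Classical limits of eigenfunctions for some completely integrable systems}, in Emerging applications of number theory, Springer, 1999.
\bibitem[Ka]{Ka} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968).
\bibitem[KS]{KS} H. Kim and P. Sarnak, Appendix 2 to H. Kim, \emph{Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$}, J. Amer. Math. Soc. 16 (2003).
\bibitem[Li]{Li} E. Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique ergodicity}, Ann. of Math. 163 (2006).
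\bibitem[Ma]{Ma} S. Marshall, \emph{Geodesic restrictions of arithmetic eigenfunctions}, Duke Math. J. 165 (2016).
\bibitem[Mi]{Mi} D. Mili\'cevi\'c, \emph{Large values of eigenfunctions on arithmetic hyperbolic 3-manifolds}, Geom. Funct. Anal. 21 (2011).
\bibitem[Mo]{Mo} J. Moy, \emph{Smooth spectral statistics of random perturbations of Schr\"odinger operators near Anosov energy levels}, arXiv:2610.09869.
\bibitem[Ra]{Ra} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for SL(2)}, Ann. of Math. 152 (2000).
\bibitem[RS]{RS} Z. Rudnick and P. Sarnak, \emph{The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. 161 (1994).
\bibitem[SS]{SS} Z. Shem-Tov and L. Silberman, \emph{Arithmetic quantum unique ergodicity for products of hyperbolic 2- and 3-spaces}, arXiv:2206.05955.
\bibitem[TZ]{TZ} J. Thorner and A. Zaman, \emph{An unconditional $\mathrm{GL}_n$ large sieve}, Adv. Math. 378 (2021); arXiv:1906.07717.
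\bibitem[Ze]{Ze} S. Zelditch, \emph{Quantum ergodicity on the sphere}, Comm. Math. Phys. 146 (1992).
\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
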